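\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{parg}[thm]{}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\title{Right angles in the movable cone\\ and the Picard number of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a complex Fano manifold, or any Mori dream space, of dimension $n$. We call a fixed prime divisor irregular if it violates a natural orthogonality condition on the movable cone. We show that the Picard number can be brought down to at most $13n/2$ by contracting irregular divisors only. If $X$ is Fano and has neither irregular divisors nor small contractions, we obtain the sharp bound $9n/2$ and describe the case of equality. In dimension $5$ we remove the first assumption: a Fano fivefold without small contractions has $\rho_X\leq 19$, and if $\rho_X\geq 18$ it is the product of two Del Pezzo surfaces and $\pr^1$.
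\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$. The largest known values of its Picard number $\rho_X$ come from products of Del Pezzo surfaces of degree one, with one extra factor $\pr^1$ when $n$ is odd. These values are
$$b(n):=\frac{9n}{2}\quad(n\text{ even}),\qquad b(n):=\frac{9n-7}{2}\quad(n\text{ odd}).$$
One expects that $\rho_X\leq b(n)$ always. This holds for $n\leq 3$ \cite{MM}, for $n=4$ \cite{Ca24}, for toric $X$ \cite{Ca06}, and when the pseudo-index is at least $2$ \cite{Op}. It is open for every $n\geq 5$.

We study this problem through the cone $\Mov(X)$ of movable divisors, for any Mori dream space $X$. We identify a facet of $\Mov(X)$ with a class $e\in\N(X)$ which defines it and is non-negative on $\Mov(X)$. If the facet contains a big class, we call it \emph{divisorial}. It then corresponds to an elementary divisorial contraction of a small modification of $X$. The exceptional divisor $E$ is the only prime divisor with $E\cdot e<0$, and we normalize $e$ so that $E\cdot e=-1$.

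We say that a divisorial facet $e$ is \emph{regular} if
$$E\cdot e'=E'\cdot e=0$$
for every other facet $e'$ having a big class in common with $e$. A prime divisor is \emph{irregular} if it is the divisor of a facet which is not regular, and $X$ is \emph{right-angled} if it has no irregular divisors. An irregular divisor either can be contracted in two different ways, or can be contracted together with a second divisor so that one of the two centers contains the other, as happens for infinitely near points on a surface.

Our first result says that irregular divisors are the only possible source of superlinear growth of the Picard number.

\begin{thm}\label{linear}
Let $X$ be a Mori dream space of dimension $n$, for instance a Fano manifold. There exists a birational rational contraction $X\dashrightarrow Y$, contracting only irregular divisors, such that $Y$ is $\Q$-factorial and
$$\rho_Y\leq \frac{13}{2}\,n.$$
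In particular $\rho_X\leq 13n/2$ if $X$ is right-angled.
\end{thm}

Small contractions are allowed here. For example, the description of the movable cone in \cite{CCF} shows that the Fano model of the blow-up of $\pr^4$ at eight general points is right-angled.

When there are no small contractions we get the expected bound. It holds also for images of Fano manifolds of any dimension.

\begin{thm}\label{sharp}
Let $X$ be a Fano manifold and $X\to Y$ a contraction, possibly the identity. Assume that $Y$ is $\Q$-factorial, right-angled, and has no small elementary contraction. Then
$$\rho_Y\leq b(\dim Y).$$
Equality holds if and only if $Y$ is a product of Del Pezzo surfaces of degree one and at most one copy of $\pr^1$.
\end{thm}

In the first open dimension no assumption on the angles is needed.

\begin{thm}\label{five}
Let $X$ be a Fano manifold of dimension $5$ with no small elementary contraction. If $\rho_X\geq 18$, then $X\cong S_1\times S_2\times\pr^1$, where $S_1,S_2$ are Del Pezzo surfaces. In particular $\rho_X\leq 19$.
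\end{thm}

The corresponding statement for fourfolds without small contractions is the step which completed the proof of $\rho_X\leq 18$ in \cite{Ca24}.

These results do not settle the general problem. We have no bound on the span of the irregular divisors of an arbitrary Fano manifold, and the inequality $\rho_X\leq 19$ remains open for fivefolds with a small contraction.

\medskip

\noindent\textbf{Outline of the paper.}
The idea of bounding a Picard number by counting the two-dimensional faces of a cone of divisors is due to Nikulin. In \cite{Ni93} he applied it to Fano threefolds with no small contraction and no fibration. Xu \cite{Xu} recently used the same count for the exceptional divisors of Calabi--Yau threefolds. Fibrations are the obstacle to this method, because the cone need not be simple along the corresponding faces.

In section~\ref{polytopes} we prove the combinatorial statement that we need. It is a version of Dufour's bound \cite{Du} for right-angled hyperbolic polyhedra which uses no metric, and its proof follows the method of \cite{Ni81,Kh,PV}.

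Section~\ref{faces} contains the main construction. We choose a fibration whose face has the smallest codimension. Either this codimension is at most $6$, or the cone is cubical along the face. In the second case we show that the base has a further elementary fibration. The polytope of the composite fibration fails to be simple only at vertices, so section~\ref{polytopes} applies to it. This gives Theorem~\ref{linear} by induction.

In section~\ref{sec:sharp} we sharpen the steps of relative dimension at most $3$ by means of Casagrande's theorem on the Picard number of divisors \cite{Ca12}, and deduce Theorem~\ref{sharp}.

In section~\ref{sec:five} we prove Theorem~\ref{five}. If the fivefold is not right-angled, some divisor is contracted onto a surface. As in \cite{Ca24}, we then study the curves cut on this surface by the other exceptional divisors.

\medskip

\noindent\textbf{Notation and terminology}\\
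We work over the complex numbers. A \emph{contraction} is a surjective morphism with connected fibers onto a normal projective variety.\\
For a closed subset $Z\subseteq X$, $\N(Z,X)\subseteq\N(X)$ is the span of the classes of curves in $Z$.\\
We refer to \cite{HK} for Mori dream spaces, their small $\Q$-factorial modifications, and rational contractions. Fano manifolds are Mori dream spaces \cite{BCHM}, and so are $\Q$-factorial images of Mori dream spaces \cite{Ok}. A Mori dream space has no small elementary contraction if and only if $\Mov(X)=\Nef(X)$.\\
If $K$ is a face of $\Mov(X)$, then $\langle K\rangle$ is its linear span, and $\kappa(K)$ is the Iitaka dimension of a rational class in its relative interior. We have $\kappa(K)=0$ only for $K=\{0\}$. The face $K$ is \emph{maximal} if every larger face has larger $\kappa$.\\
A class in $\N(X)$ is \emph{moving} if it is non-zero and non-negative on every prime divisor. A big class is positive on every moving class, and also on every non-zero effective moving class; thus such an effective class is never contracted by a birational contraction.\\
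Divisorial facets $e_i,e',\dots$ have divisors $E_i,E',\dots$, and $\ep$ is a small positive rational number.

\section{Polytopes with cubical vertices}\label{polytopes}

\begin{lemma}\label{poly}
Let $P$ be a convex polytope of dimension $d\geq 3$. Assume that every vertex is either simple, or a \emph{cusp}, meaning that its vertex figure is combinatorially a $(d-1)$-cube. Assume also that every $2$-face with $a$ simple vertices and $c$ cusps satisfies $a+2c\geq 5$.

Then $d\leq 12$, and $d\leq 5$ if there are no cusps.
\end{lemma}

\begin{proof}
Cut off the cusps. We get a simple polytope $P'$ with one cubical facet for each cusp; we call the vertices of these facets \emph{new}, and the others \emph{old}. Let $k(\Gamma)$ be the number of vertices of a $2$-face $\Gamma$ of $P'$. Then $k(\Gamma)=4$ if $\Gamma$ lies in one of the cubes, and $k(\Gamma)\geq 5$ otherwise.

Fix a general linear function, and let $i_v$ be the number of edges going down from a vertex $v$. Counting $2$-faces by their highest or by their lowest vertex, we see that their number is $\sum_v\binom{i_v}{2}=\sum_v\binom{d-i_v}{2}$. Every vertex lies on $\binom d2$ of them. Hence
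\begin{equation}\label{count}
\sum_\Gamma\bigl(k(\Gamma)-4\bigr)=\sum_v\Bigl(\frac d2-2\bigl(i_v-\frac d2\bigr)^2\Bigr).
\end{equation}
If there are no cusps, then $k(\Gamma)-4\geq k(\Gamma)/5$ for all $\Gamma$. Thus $\binom d2/5<d/2$, that is, $d\leq 5$.

Suppose now that there are cusps and that $m:=d-1\geq 12$. Let $V_0$ and $V_1>0$ be the numbers of old and new vertices. Give weight $1/m$ to each old vertex and weight $(m-1)/4m$ to each new vertex.

If $\Gamma$ is not in a cube, the total weight of its vertices is at most $k(\Gamma)-4$. For $k(\Gamma)\geq 6$ this holds because all weights are at most $1/4$. For $k(\Gamma)=5$ it holds because the number of new vertices is even, so that some vertex is old. A new vertex lies on exactly $m$ such faces. Therefore the left-hand side of \eqref{count} is at least
$$V_0\,\frac d2+V_1\,\frac{m-1}4 .$$

Let $v$ be a new vertex, $j$ the number of edges going down from $v$ inside its cube, and $y:=j-m/2$. Then $i_v-d/2=y\pm\frac12$, so $v$ contributes at most $m/2-2y^2+2|y|$ to the right-hand side of \eqref{count}. In each cube the value $j$ is taken $\binom mj$ times, since these numbers form the $h$-vector of the cube. So the mean of $y^2$ is $m/4$, and the mean of $2|y|$ is $m\,p_{m-1}$, where $p_k:=2^{-k}\binom{k}{\lfloor k/2\rfloor}$. The right-hand side of \eqref{count} is thus at most $V_0\,d/2+V_1\,m\,p_{m-1}$. As $p_k$ is non-increasing, we obtain
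$$\frac{11}{48}\leq\frac{m-1}{4m}\leq p_{m-1}\leq p_{11}=\frac{462}{2048},$$
which is false.
\end{proof}

\section{Faces of the movable cone}\label{faces}

In this section $X$ is a Mori dream space.

\subsection{Preliminary results}

\begin{parg}\label{pairs}
Let $e_1,e_2$ be divisorial facets with $E_1\neq E_2$. Set $a:=E_1\cdot e_2$ and $a':=E_2\cdot e_1$; both are non-negative. We say that $e_1,e_2$ are \emph{orthogonal} if $a=a'=0$, and \emph{linked} if $aa'\geq 1$. We will use three observations.
\begin{enumerate}[(1)]
\item If $e_1,e_2$ are linked, then $e_1+a'e_2$ is a moving class. So the two facets have no big class in common.
\item Suppose that $aa'<1$, and that $E_1,E_2$ are non-negative on all other facets. For $H$ ample there are $x_1,x_2>0$ such that $H+x_1E_1+x_2E_2$ vanishes on $e_1$ and $e_2$. This class is big and positive on all other facets. So $e_1,e_2$ meet along a face of codimension $2$ containing a big class.
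\item Suppose that a prime divisor $E$ is negative on two facets. The vertices of a polytope which lie in an open half-space span a connected subgraph of its $1$-skeleton. Applying this to a section of the dual cone of $\Mov(X)$, we find two $E$-negative facets meeting along a face of codimension $2$. If $L$ is in the relative interior of this face, then $L-\ep E$ is in the interior of $\Mov(X)$, so $L$ is big.
\end{enumerate}
\end{parg}

The next lemma follows at once from these observations.

\begin{lemma}\label{dich}
The variety $X$ is right-angled if and only if $E_1\cdot e_2=E_2\cdot e_1=0$ whenever two facets $e_1,e_2$ meet along a face of codimension $2$ containing a big class. In this case every prime divisor is negative on at most one facet, and two distinct divisorial facets are either orthogonal or linked.
\end{lemma}

If $X$ is right-angled and $e_1,e_2$ are linked, we set
$$M(e_1,e_2):=E_1+\frac{1}{E_2\cdot e_1}\,E_2 .$$
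This class is non-zero and non-negative on all facets, hence movable.

\begin{lemma}\label{samek}
Let $K'\subsetneq K$ be faces of $\Mov(X)$ with $\kappa(K')=\kappa(K)$. Let $e$ be a facet of $\Mov(X)$ containing $K'$ but not $K$. Then $e$ is divisorial, and $\kappa(L+\ep E)=\kappa(K)$ for every rational class $L$ in the relative interior of $K$. Moreover no two such facets are linked.
\end{lemma}

\begin{proof}
The cone $\Mov(X)$ is the union of the nef cones of the small $\Q$-factorial modifications of $X$. We can therefore choose rational classes $L_0,L_0'$ in the relative interiors of $K,K'$ which are semiample on the same modification, with $L_0'$ pulled back from the target of the contraction defined by $L_0$. Since $\kappa(L_0')=\kappa(L_0)$, the class $L_0'$ is big on this target. Thus $kL_0'-L_0$ is the class of an effective $\Q$-divisor $D$ for $k\gg0$.

We have $D\cdot e<0$, so $e$ is divisorial and $E$ is a component of $D$. Then $k'L_0'-E$ is effective for $k'\gg 0$, which gives the equality of Iitaka dimensions. If two such facets were linked, $D$ would be negative on a moving class.
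\end{proof}

\subsection{The reduction step}

\begin{proposition}\label{step}
Assume that $X$ is right-angled. Let $K\neq\{0\}$ be a maximal face of $\Mov(X)$. Among the faces $K'\subset K$ with $\kappa(K')<\kappa(K)$ choose one of largest dimension, and set $t:=\dim K-\dim K'$.

If $t\geq 2$, then every facet of $K$ is cut out by a divisorial facet $e$ with $E\in\langle K\rangle$. Among those $e$ which vanish on $K'$, one of the following holds:
\begin{enumerate}[(I)]
\item $t\leq 6$, and there is a linked pair $e_1,e_2$ with $M(e_1,e_2)\notin K'$;
\item $t=m+1\leq 12$, and they form $m$ mutually orthogonal linked pairs $e_i,e_i'$. The classes $B_i:=M(e_i,e_i')$ lie in $K'$. There is a facet $K''$ of $K'$ which contains none of the $B_i$ and satisfies $\kappa(K'')<\kappa(K')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $t\geq2$. Let $L,L'$ be rational classes in the relative interiors of $K,K'$. We call a face $F\subseteq K$ \emph{full} if $\kappa(F)=\kappa(K)$. Every face of codimension less than $t$ is full.

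\begin{parg}\label{indep}
Every facet of $K$ is full, so by Lemma~\ref{samek} it is cut out by a divisorial facet $e$. The class $L+\ep E$ is movable, because $e$ is the only facet on which $E$ is negative. The smallest face containing this class contains $K$, and has the same $\kappa$ by Lemma~\ref{samek}. Since $K$ is maximal, we get $E\in\langle K\rangle$. Any other facet of $\Mov(X)$ cutting out the same facet of $K$ would be negative on $E$, so $e$ is unique.

Let $\cR$ be the set of these $e$. For a face $F\subseteq K$, let $\cR(F)\subseteq \cR$ be the set of those which vanish on $F$. We call a subset of $\cR$ \emph{independent} if it contains no linked pair.

If $F$ is full, then $\cR(F)$ is independent by Lemma~\ref{samek}. Conversely, let $I$ be independent. The class $L+\sum_{e\in I}(L\cdot e)E$ lies in $K$, has Iitaka dimension $\kappa(K)$, and vanishes exactly on the elements of $I$. These elements are linearly independent on $\langle K\rangle$, being dual to the classes $-E$. Thus \emph{the full faces of codimension $k$ correspond to the independent sets with $k$ elements}.

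In particular, any linked pair in $\cR(K')$ cuts out a face which is not full and contains $K'$. By the choice of $K'$, \emph{any linked pair in $\cR(K')$ cuts out exactly $K'$}.
\end{parg}

\begin{parg}\label{cube}
We say that $K'$ is \emph{cubical} if $M(e_1,e_1')\in K'$ for some linked pair $e_1,e_1'$ in $\cR(K')$. Suppose that this is the case.

The class $M(e_1,e_1')$ vanishes on all of $\cR(K')$, so every other element of $\cR(K')$ is orthogonal to $e_1$ and $e_1'$. If $e_2,e_2'$ is another linked pair, then $M(e_2,e_2')$ vanishes on $e_1$ and $e_1'$. It therefore lies in $K'$, and the same conclusion applies to $e_2,e_2'$.

Suppose that some $e\in\cR(K')$ were orthogonal to all the others. Then $L'-\ep E\in K$ would vanish on $e_1,e_1'$ but not on $e$, contrary to \ref{indep}.

Hence $\cR(K')$ consists of $m$ mutually orthogonal linked pairs $e_i,e_i'$, with $B_i\in K'$. The faces strictly containing $K'$ correspond to the independent subsets of $\cR(K')$. So $t=m+1$, and $K/\langle K'\rangle$ is the cone over a combinatorial $m$-cube.

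Choose a facet $K''$ of $K'$ with $B_1\notin K''$, and let $e_0\in\cR(K'')\smallsetminus\cR(K')$. Then $B_1\cdot e_0>0$, so $e_0$ is linked with $e_1$ or $e_1'$. Consequently $L'+\ep E_0$ lies in the relative interior of a face of $K$ strictly containing $K'$, and this face is full. This has two consequences.
\begin{enumerate}[$\bullet$]
\item We have $\kappa(L'+\ep E_0)>\kappa(K')$, so $\kappa(K'')<\kappa(K')$ by Lemma~\ref{samek}.
\item For every $i$, the divisor $E_0$ is positive on $e_i$ or on $e_i'$. So $e_0$ is linked with one of them, $B_i\cdot e_0>0$, and $B_i\notin K''$.
\end{enumerate}
In particular the graph of links on $\cR(K'')$ is connected and has at least three vertices. It follows that $M(e,e')\notin K''$ for every linked pair $e,e'$ in $\cR(K'')$.
\end{parg}

\begin{parg}
It remains to bound $t$. Set $F:=K'$ if $K'$ is not cubical, and $F:=K''$ if it is. In both cases $M(e,e')\notin F$ for every linked pair in $\cR(F)$. Let $P$ be a polytope such that $K/\langle F\rangle$ is the cone over $P$. All faces of $P$ of positive dimension are full, and the full vertices are simple.

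Let $\Gamma$ be a $2$-face of $P$, given by an independent set $I$. Its sides are given by sets $I\cup\{g_j\}$. By \ref{indep}, $g_i$ and $g_j$ are orthogonal exactly when the two sides meet at a full vertex. If they are linked, $M(g_i,g_j)$ defines a point of $\Gamma$ which lies on every side orthogonal to both. We exclude three configurations.
\begin{enumerate}[$\bullet$]
\item $\Gamma$ is a triangle with three full vertices. Then $I\cup\{g_1,g_2,g_3\}$ would be independent, and $F$ would be full.
\item $\Gamma$ is a quadrilateral with four full vertices. Then $M(g_1,g_3)$ would lie on the two opposite sides $g_2$ and $g_4$.
\item $\Gamma$ is a triangle with two full vertices, and its third vertex $g_1\cap g_2$ is a cubical face of codimension $t$. Then $M(g_1,g_2)$ would be this vertex by \ref{cube}, and would lie on $g_3$.
\end{enumerate}

If $K'$ is not cubical, then $\dim P=t-1$ and all vertices are full. Lemma~\ref{poly} gives $t\leq 6$, and we have (I).

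If $K'$ is cubical, then $\dim P=t$, and we may assume that $t\geq 7$. A vertex which is not full is a face of $K$ of codimension $t$, so it is an admissible choice for $K'$. By the previous case it is cubical, and so it is a cusp. Lemma~\ref{poly} gives $t\leq 12$, and we have (II).\qedhere
\end{parg}
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Suppose first that $X$ is right-angled. We show by induction on $\kappa(K)$ that $\dim K\leq\frac{13}2\kappa(K)$ for every face $K$ of $\Mov(X)$. We may assume that $K$ is maximal and non-zero. By Proposition~\ref{step}, $K$ has a face of codimension at most $6$ on which $\kappa$ drops, or a face of codimension at most $13$ on which $\kappa$ drops by at least $2$. The claim follows, and for $K=\Mov(X)$ it gives $\rho_X\leq 13n/2$.

In general, consider the birational rational contractions $\pi\colon X\dashrightarrow Y$, with $Y$ $\Q$-factorial, which contract only irregular divisors. Choose one with $\rho_Y$ minimal. It is enough to show that $Y$ is right-angled.

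Let $\mathcal D$ be the set of prime divisors contracted by $\pi$. Since $\pi_*\Mov(X)=\Mov(Y)$, the dual cones satisfy $\Mov(Y)^\vee=\Mov(X)^\vee\cap\mathcal D^\perp$.

A big, movable, rational class $\bar L$ on $Y$ defines a birational contraction of $Y$, hence of $X$. Pulling back the ample class of the target, we get a big and movable class $L$ on $X$ with $\pi_*L=\bar L$. For $D\in\mathcal D$ the class $L+\ep D$ is not movable, so $L$ lies on a facet whose divisor is $D$.

Let $\bar e$ be a divisorial facet of $\Mov(Y)$, and take $\bar L$ on it. The transform $E\subset X$ of its divisor is not irregular, by the minimality of $\rho_Y$. Write $\bar e=\sum c_je_j$, with $c_j>0$ and $e_j$ facets of $\Mov(X)$. All the $e_j$ vanish on $L$, and one of them, say $e_1$, is negative on $E$. This facet is regular, so $e_1\in\mathcal D^\perp$. Then $e_1$ and $\bar e-c_1e_1$ both lie in $\Mov(Y)^\vee$. As $\bar e$ is extremal in this cone, $\bar e=e_1$.

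Thus the divisorial facets of $\Mov(Y)$ are regular facets of $\Mov(X)$. If two of them contain a big class $\bar L$, they both vanish on $L$, and so they are orthogonal.
\end{proof}

\section{The sharp bound}\label{sec:sharp}

We need the following results of Casagrande.

\begin{thm}[\cite{Ca12}, Theorem 1.1 and its corollaries]\label{cas}
Let $X$ be a Fano manifold.
\begin{enumerate}[(1)]
\item For every prime divisor $D\subset X$ we have $\codim\N(D,X)\leq 8$.
\item If $X$ has a contraction onto a variety of dimension at most $3$ and Picard number at least $6$, then $X\cong S\times T$ with $S$ a Del Pezzo surface.
\item The same conclusion holds if $\dim X=5$, $\rho_X\geq 10$, and $\codim\N(D,X)\geq 3$ for some prime divisor $D$.
\end{enumerate}
\end{thm}

Let $X\to Y$ be as in Theorem~\ref{sharp}. The faces of $\Mov(Y)=\Nef(Y)$ correspond to the contractions $Y\to W$, with $\dim K=\rho_W$ and $\kappa(K)=\dim W$.

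\begin{proposition}\label{drop}
Let $Y\to W$ correspond to a maximal face $K\neq\{0\}$. There is a contraction $W\to Z$ with $d:=\dim W-\dim Z\geq1$ and
$$\rho_W-\rho_Z\leq\begin{cases}1&\text{if }d=1,\\ 9&\text{if }d=2,3,\\ 13&\text{if }d\geq4.\end{cases}$$
\end{proposition}

\begin{proof}
We apply Proposition~\ref{step} to $Y$. Let $W\to W'$ correspond to $K'$, and set $r:=\dim W-\dim W'\geq 1$. If $t=1$ we take $Z:=W'$.

Assume that $t\geq 2$. For $e\in\cR$ we have $E\in\langle K\rangle$, so $E$ is the pull-back of an effective $\Q$-Cartier divisor $\bar E$ on $W$. This divisor is covered by the images of the curves in the ray of $e$.

In case (I) we take $Z:=W'$, and we must check that $r\geq 2$. The class $L'+M(e_1,e_2)$ lies in the relative interior of a full face, so it is big on $W$. Hence $\bar E_1$ or $\bar E_2$ dominates $W'$. This divisor is covered by curves contracted in $W'$, so $\dim W'\leq\dim W-2$.

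In case (II) let $W'\to Z$ correspond to $K''$, and set $s:=\dim W'-\dim Z\geq1$. Then $d=r+s$ and $\rho_W-\rho_Z=m+2\leq 13$. Each $B_i$ is the pull-back of an effective nef divisor $\bar B_i$ on $W'$, which is ample over $Z$. It remains to show that $m\leq 7$ when $s=1$ or $r=1$.

\emph{Suppose that $s=1$.} Let $V$ and $V_Y$ be the fibers of $X$ and $Y$ over a general point of $Z$. Then $V$ is a Fano manifold, and its image in $W'$ is a curve. Let $D\subset V$ be a general fiber over this curve.

Since $B_i$ meets $V_Y$, one of $E_i,E_i'$ does. Then $V_Y$ contains a curve in the corresponding ray, and this curve meets the other divisor. So $V_Y$ contains a curve in the ray of $e_i$ for every $i$. Intersecting with these curves, we see that $E_1,\dots,E_m,B_1$ are numerically independent on $V_Y$, and hence on $V$. Their pull-backs are disjoint from $D$. Theorem~\ref{cas}(1) gives $m+1\leq 8$.

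\emph{Suppose that $r=1$ and $s\geq2$.} We show that $m=1$. Otherwise, for $H$ ample on $W'$, we have $\bar B_1\cdot\bar B_2\cdot H^{\dim W-3}>0$. Pull back this product to $W$ and expand it. Up to exchanging $e_i$ with $e_i'$, we find that
$$\gamma:=\bar E_1\cdot\bar E_2\cdot H^{\dim W-3}$$
is non-zero in $\N(W)$. The classes $\bar E_2$ and $H$ are pulled back under the elementary contraction of $W$ given by $e_1$, and this contraction lowers the dimension of $\bar E_1$. Hence $\gamma$ vanishes on $e_1^\perp$, so it is proportional to the image of $e_1$. In the same way it is proportional to the image of $e_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have $b(d)+b(d')\leq b(d+d')$, with equality unless $d,d'$ are both odd. In Proposition~\ref{drop} we have $\rho_W-\rho_Z\leq b(d)$, with strict inequality when $d\geq3$. Every face lies in a maximal face with the same $\kappa$. By induction on $\dim W$ we get $\rho_W\leq b(\dim W)$ for every contraction $Y\to W$.

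Suppose that $\rho_Y=b(\dim Y)$; we may assume that $\dim Y\geq 2$. Then every face met in the induction is maximal, and every step has $d\leq2$ and is an equality. So $Y$ has a contraction onto a surface with Picard number $9$, or onto a threefold with Picard number $10$. By Theorem~\ref{cas}(2) we have $X\cong S\times T$.

Therefore $Y\cong Y_S\times Y_T$, where $S\to Y_S$ and $T\to Y_T$ are contractions. The variety $Y_T$ inherits the assumptions on $Y$. Both factors attain the bound $b$, and their dimensions are not both odd. In particular $Y_S$ is a point, $\pr^1$, or a Del Pezzo surface of degree one. We conclude by induction on $\dim X$. The converse is clear.
\end{proof}

\section{Fano fivefolds}\label{sec:five}

In this section we prove Theorem~\ref{five}. If $X\cong S\times T$ with $S$ a Del Pezzo surface, then $\rho_T\geq 9$ and the statement follows from \cite{MM}. We assume that $X$ is not such a product and that $\rho_X\geq18$, and we look for a contradiction. Theorem~\ref{cas} gives the following.

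\begin{parg}\label{small}
For every prime divisor $D\subset X$ we have $\codim\N(D,X)\leq2$. So if a contraction $X\to Y$ sends a divisor to a point or a curve, then $\rho_Y\leq3$. Moreover $\rho_Y\leq5$ whenever $\dim Y\leq3$.

If $X\to Y$ satisfies the assumptions of Theorem~\ref{sharp}, then $\rho_Y\leq14$. Indeed, we apply Proposition~\ref{drop} with $W=Y$, and get $\rho_Y\leq 9+5$ if $d\leq3$, and $\rho_Y\leq13+1$ if $d\geq 4$.
\end{parg}

\begin{parg}\label{types}
We call a divisorial extremal ray \emph{short} if the general non-trivial fiber of its contraction is a curve, and \emph{long} otherwise. By \ref{small}, the general non-trivial fiber of a long ray of $X$ is a surface.

We recall two facts from \cite[\S2]{An}. A short ray of $X$ contains a curve $e$ with $E\cdot e=-1$. The general non-trivial fiber of a long ray is $\pr^2$ or a quadric, so by adjunction the ray contains a curve $g$ with $E\cdot g\geq-2$.

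Let $Y$ be any Mori dream space with $\Mov(Y)=\Nef(Y)$ which is not right-angled. By Lemma~\ref{dich} there is a birational contraction $\psi$ of a face spanned by two rays $e_1,e_2$ such that, up to order, one of the following holds:
\begin{enumerate}[(i)]
\item $E_1=E_2$;
\item $E_1\cdot e_2>0$ and $E_2\cdot e_1=0$;
\item $E_1\neq E_2$ and $0<(E_1\cdot e_2)(E_2\cdot e_1)<1$.
\end{enumerate}
In cases (i) and (ii), $E_1\cap E_2$ is covered by curves in the ray of $e_1$, and meets every non-trivial fiber of the contraction of $e_2$. Hence $\dim\psi(E_2)$ is smaller than the dimension of the center of that contraction. In particular $\dim\psi(E_2)\leq\dim Y-3$.
\end{parg}

\subsection{Contractions onto fourfolds}

\begin{lemma}\label{nofour}
The manifold $X$ has no contraction onto a fourfold. Hence every contraction $X\to Y$ with $\rho_Y\geq6$ is birational.
\end{lemma}

\begin{proof}
Suppose that $\pi\colon X\to Y$ is such a contraction, and choose it with $\rho_Y$ maximal. A movable divisor on $X$ which does not dominate $Y$ is nef and trivial on the general fiber. By maximality, its class is pulled back from $Y$.

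Suppose that a prime divisor $D$ has $\dim\pi(D)\leq2$. Pull back a linear system of Cartier divisors whose base locus is $\pi(D)$. The class of the movable part comes from $Y$, so the class of the fixed part does too. The fixed part is then the pull-back of a non-zero effective $\Q$-Cartier divisor, although it lies over $\pi(D)$. This is absurd, so there is no such $D$.

It follows that the transform in $X$ of a movable Weil divisor on $Y$ is movable, hence is a pull-back. So $Y$ is $\Q$-factorial and $\Mov(Y)=\Nef(Y)$.

It also follows that the fibers of $\pi$ are one-dimensional outside a subset of $Y$ of dimension at most $1$. Outside this subset $\pi$ is a conic bundle \cite[Theorem 4.1]{AW}. In particular, the pull-back of a prime divisor is reduced and has at most two components. Let $B_1,\dots,B_m\subset Y$ be the prime divisors with reducible pull-back $\pi^*B_i=D_i+D_i'$. Then $\rho_X-\rho_Y=m+1$.

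Let $f_i\subset D_i$ and $f_i'\subset D_i'$ be the components of a general fiber over $B_i$. Suppose that $B_1\cap B_2\neq\emptyset$. This intersection has dimension $2$, so the fiber over its general point is a conic. The conic contains limits of $f_1$, $f_1'$ and $f_2$. These are three distinct components, because $D_1$ has degree $-1,1,0$ on them, which is impossible. So the $B_i$ are pairwise disjoint.

If $m\geq3$, then $D_1$ is disjoint from the three numerically independent divisors $D_2,D_2',D_3$, contrary to \ref{small}. Thus $\rho_Y\geq\rho_X-3\geq15$.

We show that $Y$ is right-angled, which contradicts \ref{small}. By \ref{small}, $Y$ has no long ray, and cases (i) and (ii) of \ref{types} do not occur.

A short ray of $Y$, with divisor $\bar E$, is the image of an extremal ray of $X$. The locus of this ray is a component $E$ of $\pi^*\bar E$. Since $\pi$ is finite on its fibers, the ray is short, and it contains a curve $e$ with $E\cdot e=-1$. The number $\pi^*\bar E\cdot e$ is negative and at least $-1$, so it equals $-1$. Every prime divisor of $Y$ has integral degree on $\pi_*e$, because its pull-back is integral. This excludes (iii).
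\end{proof}

\subsection{A divisor contracted onto a surface}

\begin{parg}\label{datum}
We consider pairs $(\tau,E)$, where $\tau$ is a face of $\NE(X)$ and $E$ is a prime divisor, of the following types.
\begin{enumerate}[(A)]
\item The face $\tau$ is spanned by two short rays $e,e_1$, with divisors $E,E_1$. Either $E_1=E$, or $E_1\cdot e>0=E\cdot e_1$.
\item The face $\tau$ is spanned by a short ray $e$ with divisor $E$, and a long ray $g$ with divisor $E_1$. Moreover $E_1\cdot e>0$ and $E\cdot g>0$.
\item The face $\tau$ is a long ray with divisor $E$.
\end{enumerate}
By \ref{small}, $X$ is not right-angled. Case (iii) of \ref{types} cannot occur for two short rays, by integrality. So there is a pair of type (A) or (C). We fix a pair $(\tau,E)$, and we take it of type (C) only if there is none of type (A) or (B).

Let $\psi\colon X\to Y$ be the contraction of $\tau$. By \ref{small} and \ref{types}, $S:=\psi(E)$ is a surface. A general fiber $G$ of $E\to S$ contains curves in each ray of $\tau$. In type (B) this holds because $E$ cuts a curve on every non-trivial fiber of the contraction of $g$. Thus $\N(G,X)=\langle\tau\rangle$.

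The subspace $\N(S,Y)$ has codimension at most $2$ in $\N(Y)$, so its dimension $u$ satisfies
$$u\geq\rho_X-4\geq14.$$
We set $\mathcal C:=\NE(Y)\cap\N(S,Y)$.
\end{parg}

\begin{lemma}\label{rays}
Every extremal ray of $\mathcal C$ is spanned by $\psi_*e'$, where $e'$ is a short ray of $X$ whose divisor $E'$ is the pull-back of a Cartier divisor $\bar E'$ on $Y$. The restriction $\bar E'_{|S}$ is a non-zero effective divisor, and its class in $\N(Y)$ is a positive multiple of $\psi_*e'$.
\end{lemma}

\begin{proof}
Let $\gamma$ span an extremal ray of $\mathcal C$. The smallest face of $\NE(Y)$ containing $\gamma$ meets $\N(S,Y)$ only in this ray, so it has dimension at most $3$. Its inverse image $\tau'\subset\NE(X)$ is a face of dimension at most $5$. By Lemma~\ref{nofour} and \ref{small}, the contraction $\psi'$ of $\tau'$ is birational, and sends no divisor to a point or a curve. In particular $\tau'$ contains no moving class.

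\emph{Some ray $R'$ of $\tau'$, not contained in $\tau$, has a divisor $E'$ which meets $E$.} Indeed, write $\gamma=\psi_*\gamma_1$, where $\gamma_1$ is a positive combination of rays of $\tau'$ outside $\tau$. Since $\langle\tau\rangle\subseteq\N(E,X)$, we have $\gamma_1\in\N(E,X)$. If the divisors of all these rays were disjoint from $E$, they would vanish on $\gamma_1$. All other prime divisors are non-negative on $\gamma_1$, so $\gamma_1$ would be moving.

Fix such a ray $R'$. Since $\dim\psi'(E)=2$, we have:
\begin{equation}\label{nodom}
\text{the curves in $R'$ which are contained in $E$ do not dominate $S$.}
\end{equation}
In particular $E'\neq E$ and $E\cdot R'\geq0$.

\emph{We claim that $E\cdot R'=0$.} Suppose that $E\cdot R'>0$. Then $\psi'(E')=\psi'(E\cap E')$, and this image is a surface. So $E\cap E'$ dominates $S$, and $E'$ is positive on some ray of $\tau$.

If $R'$ were long, $E$ would cut a curve on each of its non-trivial fibers. These curves would dominate $S$, contrary to \eqref{nodom}. So $R'$ is short, and contains a curve $e'$ with $E'\cdot e'=-1$.

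In type (C), no prime divisor is negative on two rays. Otherwise \ref{pairs}(3), \ref{types} and \ref{small} would give a pair of type (A). The rays $\tau$ and $R'$ are not linked, as they lie in $\tau'$. By \ref{pairs}(2) they span a face, which gives a pair of type (B). This contradicts our choice.

In types (A) and (B) we produce a moving class in $\tau'$. If $E'=E_1$, then $e+e'$ is moving. If $E'\neq E_1$, then $E'$ is non-negative on $\tau$, and we define $\delta\in\tau$ as follows:
\begin{enumerate}[$\bullet$]
\item in type (A) with $E_1=E$, $\delta$ is one of $e,e_1$ on which $E'$ is positive;
\item in type (A) with $E_1\neq E$, $\delta:=e+e_1$;
\item in type (B), $\delta:=2e+g$, where $E_1\cdot g\geq-2$.
\end{enumerate}
In each case $E'\cdot\delta\geq1$, $E\cdot\delta\geq-1$, and every prime divisor other than $E$ is non-negative on $\delta$. So $\delta+e'$ is moving, a contradiction. This proves the claim.

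By the claim, $E\cap E'$ is a union of fibers of the contraction of $R'$, and $\psi$ is finite on these fibers. By \eqref{nodom}, $\psi(E\cap E')$ is a curve, so $R'$ is short. The components of this curve are images of curves in $R'$. Thus $\psi_*e'$ lies in $\N(S,Y)$, and spans the ray of $\gamma$.

Finally, $E'$ is disjoint from $G$, so it is trivial on $\tau$. Hence $E'=\psi^*\bar E'$ for a Cartier divisor $\bar E'$, and $\bar E'_{|S}$ is supported on $\psi(E\cap E')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Let $N$ be the image of $\mathcal N^1(Y)$ in $\mathcal N^1(S)$. It is dual to $\N(S,Y)$, and by the Hodge index theorem the intersection form on $N$ has signature $(1,u-1)$.

The dual cone of $\mathcal C$ is the image of $\Nef(Y)$ in $N$. It is polyhedral, has non-empty interior, and is contained in the closure of the positive cone. So it defines a polyhedron $\Pi$ of finite volume in the hyperbolic space of dimension $u-1$.

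By Lemma~\ref{rays}, the facets of $\Pi$ are orthogonal to classes $C_i:=(\bar E'_i)_{|S}$, whose images in $\N(Y)$ are $d_i\,\psi_*e_i'$ with $d_i>0$. We have $C_i^2=-d_i$. For $i\neq j$ we have $E_i'\neq E_j'$, and
$$C_i\cdot C_j=d_j\,(E_i'\cdot e_j')=d_i\,(E_j'\cdot e_i')\geq0 .$$
Therefore
$$\frac{(C_i\cdot C_j)^2}{C_i^2\,C_j^2}=(E_i'\cdot e_j')(E_j'\cdot e_i')$$
is an integer. If the two facets meet, this number is the square of the cosine of their angle, so it is zero. Thus $\Pi$ is a right-angled hyperbolic polyhedron of finite volume. By \cite{Du} such a polyhedron has dimension at most $12$, while $u-1\geq13$. This contradiction concludes the proof.
\end{proof}

\end{document}
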